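\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\rr{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\call{{\mathcal{L}}}
\def\cald{{\mathcal{D}}}
\def\cale{{\mathcal{E}}}
\def\lbb{{\lambda}}
\def\vf{{\varphi}}
\def\vp{{\varepsilon}}
\def\one{{\mathbf{1}}}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof.}\ }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{From monotone Markov chains to solutions of~distribution dependent SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Barbu and R\"ockner that the possibly degenerate McKean-Vlasov SDE
$$dX(t)=b\Big(X(t),\frac{d\call_{X(t)}}{dx}(X(t))\Big)dt+\sqrt2\,\sigma\Big(X(t),\frac{d\call_{X(t)}}{dx}(X(t))\Big)dW(t)$$
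has a weak solution whose time marginal densities form a mild solution of the associated nonlinear Fokker-Planck equation. Both solutions are limits of one explicit sequence of Markov chains, whose densities evolve in an order preserving way. No elliptic theory is needed, and neither the Crandall-Liggett theorem nor the superposition principle is invoked.\medskip\\
{\bf Keywords:} Fokker-Planck equation, McKean-Vlasov SDE, Markov chain, monotone scheme, $m$-accretive operator.\\
{\bf Mathematics Subject Classification (2020):} 60H10, 35Q84, 47H20.
\end{abstract}

\section{Introduction}\label{s1}

Distribution dependent stochastic differential equations (DDSDEs) go back to McKean \cite{McK}. This note concerns those of {\it Nemytskii type}, whose coefficients depend on the law $\call_{X(t)}$ of $X(t)$ through the value of its density at the current position:
\begin{equation}\label{sde}
\begin{array}{l}
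dX(t)=b(X(t),u(t,X(t)))dt+\sqrt2\,\sigma(X(t),u(t,X(t)))dW(t),\\[2mm]
\call_{X(t)}=u(t,x)dx,\qquad u(0,\cdot)=u_0.
\end{array}
\end{equation}
Here $W$ is a Brownian motion in $\rr^d$ and $u_0$ is a probability density. Put $a=\sigma\sigma^T$. It\^o's formula leads from \eqref{sde} to the nonlinear Fokker-Planck equation (FPE)
\begin{equation}\label{fpe}
\partial_tu-\sum^d_{i,j=1}D^2_{ij}(a_{ij}(x,u)u)+{\rm div}(b(x,u)u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
in the sense of distributions, that is,
\begin{equation}\label{weak}
\<u(t),\vf\>=\<u_0,\vf\>+\int^t_0\<u(s),L_{u(s)}\vf\>ds,\qquad t\ge0,\ \vf\in C^\infty_0,
\end{equation}
where $L_v\vf(x)=a(x,v(x)):D^2\vf(x)+b(x,v(x))\cdot\nabla\vf(x)$.

Barbu and R\"ockner \cite[Theorems 3.4, 3.7 and 4.1]{BR} solved \eqref{fpe} and \eqref{sde} for bounded regular coefficients in two cases: the matrix $\partial_r(a(x,r)r)$ is uniformly positive definite, or it is nonnegative definite and $a,b$ do not depend on $x$. They treat the resolvent equation on balls by the theorems of Lax-Milgram and Schauder, and then exhaust $\rr^d$. Next they prove $L^1$-contractivity under additional hypotheses by testing with an approximate sign function, remove these hypotheses by mollification, and reach the degenerate case by vanishing viscosity. The Crandall-Liggett theorem \cite{CL} then gives $u$, and the superposition principle of Figalli \cite{Fi} and Trevisan \cite{Tr} gives $X$. To our knowledge, later accounts keep to this route (see \cite{book}, \cite{BLR}).

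We replace all these steps by one approximation, common to both cases. Think of the mass at $x$ as stacked at the heights $0<s<u(x)$, and let the mass at height $s$ make small jumps with covariance proportional to $\partial_s(a(x,s)s)$. This is possible precisely because that matrix is nonnegative definite. Integration over $s$ gives the required total $a(x,u)u$, and the mass sent from $x$ to any other point increases with $u(x)$. One time step therefore preserves order and mass, and so it is an $L^1$-contraction. The resolvent equation is now solved by Banach's fixed point theorem. Moreover, the scheme is the forward equation of a Markov chain, so that the same limit produces $u$ and $X$.

Section \ref{s2} records a limit theorem for Markov chains. The scheme is built in Lemma \ref{l1}, and equation \eqref{fpe} is solved in Theorem \ref{t1}. The main result, which is Theorem 4.1 of \cite{BR}, is Theorem \ref{t2} below. Beyond basic analysis and martingale theory, we quote only the compactness criteria of Kolmogorov-Riesz and Aldous, and the passage from martingale problems to SDEs. Remark \ref{r1} explains how the uniqueness of mild solutions asserted in \cite{BR} has to be read. The sources of the ideas we use are given in Remark \ref{r2}.

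\medskip\noindent{\bf Notations.} We write $L^p=L^p(\rr^d)$ with norm $|\cdot|_p$, $C^\infty_0=C^\infty_0(\rr^d)$ and $\<f,g\>=\int fg\,dx$. Integrals without limits extend over $\rr^d$. For matrices, $M:N=\sum_{i,j}M_{ij}N_{ij}$, and $[t]$ is the integer part of $t$. A {\it contraction} is a map with Lipschitz constant at most $1$. We fix $\chi\in C^\infty_0$ with $\one_{\{|x|\le1\}}\le\chi\le\one_{\{|x|\le2\}}$. Constants $C$ may change from line to line and are independent of $n$.

\section{From Markov chains to DDSDEs:\\ a general criterion}\label{s2}

Let $b,\sigma$ be bounded Borel functions, $a=\sigma\sigma^T$, and $u\in C([0,\infty);L^1)$. We use a jointly Borel version of $u$.

\begin{hypothesis}\label{h1}
For each $n\ge1$ there are $h_n\in(0,\frac1n]$ and a Markov chain $(Y^n_k)_{k\ge0}$ in $\rr^d$ such that $X_n(t)=Y^n_{[t/h_n]}$ has the following properties for all $t\ge0$.
\begin{itemize}
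\item[\rm(i)] The increment $\Delta=X_n(t+h_n)-X_n(t)$ satisfies $|\Delta|\le\frac1n$ and
$$\E[\Delta\,|\,X_n(t)]=h_n\beta_n(t,X_n(t)),\quad \E[\Delta\otimes\Delta\,|\,X_n(t)]=2h_n\alpha_n(t,X_n(t)),$$
with Borel functions $\alpha_n,\beta_n$ bounded uniformly in $n$.
\item[\rm(ii)] $X_n(t)$ has a density $u_n(t)$, and in $L^1$
$$u_n(t)\to u(t),\quad (\alpha_nu_n)(t)\to a(\cdot,u(t))u(t),\quad (\beta_nu_n)(t)\to b(\cdot,u(t))u(t).$$
\end{itemize}
\end{hypothesis}

\begin{proposition}\label{p1}
Under Hypothesis {\rm\ref{h1}}, equation \eqref{sde} has a weak solution $X$ with $\call_{X(t)}=u(t,x)dx$ for all $t\ge0$.
\end{proposition}

\pf By (i), $X_n-X_n(0)$ is the sum of a drift and a martingale, and both the drift and the bracket of the martingale change by at most $Ch_n$ per step. Hence the variables $\sup_{s\le t}|X_n(s)|$ are tight for each $t$, and
$$\E|X_n(\tau')-X_n(\tau)|^2\le C(\delta+h_n)$$
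for bounded stopping times $\tau\le\tau'\le\tau+\delta$, $\delta\le1$. By Aldous' criterion \cite[Theorem VI.4.5]{JS}, these two properties imply tightness in the Skorokhod space. Along a subsequence, let $X_n\to X$ in law. The process $X$ is continuous because $|\Delta|\le\frac1n$, and so $X(t)$ has density $u(t)$ by (ii).

Fix $\vf\in C^\infty_0$, times $s<t$, and a continuous function $H(w)$ of finitely many values of the path $w|_{[0,s]}$, with $|H|\le1$. For bounded Borel $f$, set
$$\Phi_f(w)=H(w)\Big(\vf(w(t))-\vf(w(s))-\int^t_sf(\tau,w(\tau))d\tau\Big).$$
Let $g_n=\alpha_n:D^2\vf+\beta_n\cdot\nabla\vf$ and $g(\tau,\cdot)=L_{u(\tau)}\vf$. By Taylor's formula and (i), $\E\Phi_{g_n}(X_n)=O(\frac1n)$. If $f$ is bounded and continuous, then $\E\Phi_f(X_n)\to\E\Phi_f(X)$, while by (ii) and dominated convergence
$$\E|\Phi_{g_n}(X_n)-\Phi_f(X_n)|\le\int^t_s|(g_n-f)u_n|_1d\tau\ \longrightarrow\ \eta:=\int^t_s|(g-f)u|_1d\tau.$$
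Likewise, $\E|\Phi_g(X)-\Phi_f(X)|\le\eta$. Thus $|\E\Phi_g(X)|\le2\eta$. Bounded continuous functions are dense in $L^1(u\,dx\,d\tau)$, so $\E\Phi_g(X)=0$. This shows that
$$\vf(X(t))-\int^t_0L_{u(\tau)}\vf(X(\tau))d\tau$$
is a martingale for every $\vf\in C^\infty_0$. A continuous solution of a martingale problem with bounded Borel coefficients solves the corresponding SDE on an extension of its probability space \cite[Theorems 4.2.1 and 4.5.2]{SV}. Here that SDE is \eqref{sde}.\qed

\section{Existence for the nonlinear FPE}\label{s3}

Put $a^*(x,r)=a(x,r)r$ and $b^*(x,r)=b(x,r)r$ for $x\in\rr^d$, $r\in\rr$. We work under the following conditions.
\begin{itemize}
\item[(C1)] $a$ is symmetric and of class $C^2$, $b$ is of class $C^1$, and $a,\nabla_xa,b$ are bounded.
\item[(C2)] $\partial_ra^*(x,r)\ge\gamma I$ for all $x,r$, where $\gamma\ge0$.
\item[(C3)] Either $\gamma>0$ (the {\it nondegenerate case}), or $\gamma=0$ and $a,b$ do not depend on $x$ (the {\it degenerate case}).
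\end{itemize}
The two cases are (H1)--(H3) and (H1)$'$--(H3)$'$ of \cite{BR}, without the requirement $b(x,0)=0$, which we do not need. Let
$$A_0v=-\sum^d_{i,j=1}D^2_{ij}a^*_{ij}(x,v)+{\rm div}\,b^*(x,v),\qquad D(A_0)=\{v\in L^1;\ A_0v\in L^1\},$$
with derivatives taken in $\cald'(\rr^d)$. A restriction $A$ of $A_0$ is {\it $m$-accretive} if, for every $\lbb>0$, the map $I+\lbb A:D(A)\to L^1$ is bijective and its inverse is a contraction. A function $u\in C([0,\infty);L^1)$ is a {\it mild solution of \eqref{fpe} for $A$} if, locally uniformly in $t$,
\begin{equation}\label{mild}
u(t)=\lim_{\lbb\to0}u^{[t/\lbb]}_\lbb\ \mbox{ in }L^1,\quad\mbox{where}\quad u^0_\lbb=u_0,\quad u^m_\lbb+\lbb Au^m_\lbb=u^{m-1}_\lbb.
\end{equation}

\subsection{A monotone jump scheme}

Let $q_n(x,r,y)$ be the rate at which mass is sent from $x$ to $x+y$ when the density at $x$ equals $r$. The net loss of mass at $x$ is then
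\begin{equation}\label{An}
A_nv(x)=\int q_n(x,v(x),y)dy-\int q_n(x-y,v(x-y),y)dy.
\end{equation}
Equivalently, for $v\in L^1$ and $\vf\in L^\infty$,
\begin{equation}\label{dual}
\<A_nv,\vf\>=-\iint q_n(x,v(x),y)(\vf(x+y)-\vf(x))dy\,dx.
\end{equation}

\begin{lemma}\label{l1}
Assume {\rm(C1)--(C3)}. There are Borel functions $q_n$, $n\ge1$, with the following properties.
\begin{itemize}
\item[\rm(i)] $q_n(x,r,y)=0$ if $r=0$ or $|y|>\frac1n$. In $r$, the function $q_n$ is nondecreasing and Lipschitz, with a constant depending only on $n$.
\item[\rm(ii)] The moments
$$a^*_n(x,r)=\frac12\int y\otimes y\,q_n(x,r,y)dy,\qquad b^*_n(x,r)=\int y\,q_n(x,r,y)dy$$
are bounded by $C|r|$ and converge locally uniformly to $a^*$ and $b^*$.
\item[\rm(iii)] In the degenerate case, $q_n$ does not depend on $x$. In the nondegenerate case, there is $C_0>0$ such that, for all $n$, $v\in L^1\cap L^\infty$ and $y\in\rr^d$,
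\begin{equation}\label{coer}
|v(\cdot+y)-v|^2_2\le C\big(|y|+\tfrac1n\big)^2\big(\<A_nv,v\>+C_0|v|^2_2\big).
\end{equation}
\end{itemize}
\end{lemma}

\pf Let $\rho\in C^\infty_0$ be an even probability density with covariance $I$. For a positive definite matrix $M$, the density $\rho_M(z)=(\det M)^{-1/2}\rho(M^{-1/2}z)$ is even, has covariance $M$ and is smooth in $(M,z)$. Fix $n$. Let $\chi_n=\chi(\cdot/n)$ in the nondegenerate case and $\chi_n\equiv1$ in the degenerate case, and set
\begin{align*}
M(x,s)&=\tfrac1nI+\chi_n(x)\one_{\{|s|\le n\}}(\partial_sa^*(x,s)-\gamma I),\\
G(x,r,z)&=\int^r_0\Big(\rho_{M(x,s)}(z)+\big(\gamma+\tfrac1n\big)\rho(z)\Big)ds.
\end{align*}
With $\bar r=\max(-n,\min(r,n))$, define
\begin{align*}
\tilde a(x,r)&=\int z\otimes z\,G(x,r,z)dz=\chi_n(x)(a^*(x,\bar r)-\gamma\bar rI)+\big(\gamma+\tfrac2n\big)rI,\\
\tilde b(x,r)&=\chi_n(x)b^*(x,\bar r),\qquad F=\tilde b-{\rm div}_x\tilde a,
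\end{align*}
where $({\rm div}_x\tilde a)_i=\sum_j\partial_{x_j}\tilde a_{ij}$. By (C1), $|\tilde a|+|\tilde b|+|F|\le C|r|$, and $F$ is Lipschitz in $r$, uniformly in $x$. For $|x|,|r|\le n$ we have $\tilde a=a^*+\frac2nrI$ and $\tilde b=b^*$. For a small $\vp>0$, we take $q_n(x,r,y)=\vp^{-d-2}Q(x,r,y/\vp)$, where
\begin{equation}\label{Q}
Q(x,r,z)=G(x,r,z)+G(x+\vp z,r,z)+\vp\rho(z)\,z\cdot F(x,r).
\end{equation}
The first two terms describe a symmetric exchange between $x$ and $x+\vp z$, and the third adjusts the drift.

By (C1), (C2) and the cutoffs, $M$ ranges in a compact set of positive definite matrices, and $\nabla_xM$ is bounded and uniformly continuous in $x$, uniformly in $s$. Hence $G$ and $Q$ vanish for $|z|>R$, with some $R=R(n)\ge1$, and
$$G(x+\vp z,r,z)=G(x,r,z)+\vp z\cdot\nabla_xG(x,r,z)+o(\vp)|r|$$
as $\vp\to0$, uniformly in $(x,r,z)$, with $\nabla_xG/r$ bounded. Since $G$ is even in $z$,
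$$a^*_n=\frac12\int z\otimes z\,Q\,dz=\tilde a+o(1)|r|,$$
$$b^*_n=\frac1\vp\int z\,Q\,dz={\rm div}_x\tilde a+F+o(1)|r|=\tilde b+o(1)|r|.$$
Choose $\vp=\vp(n)$ so small that these two errors are at most $|r|/n$, that $\vp R\le\frac1n$, and that $\vp R|\partial_rF|\le\frac1n$. Then (ii) holds. So does (i), because $\partial_rG\ge\rho/n$ gives $\partial_rQ\ge0$.

In (iii), only \eqref{coer} needs proof. Put
$$\delta v=\frac{v(x+\vp z)-v(x)}\vp,\qquad\cale=\iint\rho(z)(\delta v)^2dz\,dx.$$
Insert \eqref{Q} in \eqref{dual} with $\vf=v$, and substitute $(x,z)\mapsto(x+\vp z,-z)$ in the second term. As $\partial_rG\ge\gamma\rho$ and $|F|\le C|r|$, we get
\begin{align*}
\<A_nv,v\>&=\iint\Big(\frac{G(x,v(x+\vp z),z)-G(x,v(x),z)}\vp-\rho(z)z\cdot F(x,v(x))\Big)\delta v\,dz\,dx\\
&\ge\gamma\cale-C|v|_2\,\cale^{1/2}\ \ge\ \frac\gamma2\,\cale-C_0|v|^2_2.
\end{align*}
The continuous function $\int\rho(z)|e^{iz\cdot\xi}-1|^2dz$ is positive for $\xi\ne0$, behaves like $|\xi|^2$ at $0$ and tends to $2$ at infinity. It is therefore at least $c\min(|\xi|^2,1)$, $c>0$. By Plancherel's theorem,
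$$|v(\cdot+y)-v|^2_2\le(|y|+2\vp)^2\int\min(|\xi|^2,\vp^{-2})|\hat v(\xi)|^2d\xi\le C(|y|+2\vp)^2\cale,$$
and \eqref{coer} follows.\qed

We draw two consequences. The first is consistency. If $v_n\to v$ in $L^1$, then (ii) and dominated convergence along subsequences give
\begin{equation}\label{nem}
a^*_n(\cdot,v_n)\to a^*(\cdot,v),\qquad b^*_n(\cdot,v_n)\to b^*(\cdot,v)\qquad\mbox{in }L^1.
\end{equation}
Since $q_n$ has the sign of $r$, we also have $\int|y|^2|q_n|dy\le C|r|$. Taylor's formula in \eqref{dual} thus yields
\begin{align}
&|\<A_nv,\vf\>|\le C|v|_1(|\nabla\vf|_\infty+|D^2\vf|_\infty)&&\mbox{for bounded }\vf\in C^2,\label{bound}\\
&\<A_nv_n,\vf\>\to-\<v,L_v\vf\>&&\mbox{for }\vf\in C^\infty_0.\label{cons}
\end{align}

The second is contractivity. By (i), we can choose $h_n\in(0,\frac1n]$ such that
\begin{equation}\label{cfl}
r\mapsto r-h_n\int q_n(x,r,y)dy\quad\mbox{is nondecreasing for every }x.
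\end{equation}
Then, by \eqref{An}, the map $T_n=I-h_nA_n:L^1\to L^1$ preserves order and integrals, and $T_n0=0$. It is a contraction, since
$$|T_nv-T_nw|_1\le\int\big(T_n(v\vee w)-T_n(v\wedge w)\big)dx=|v-w|_1.$$
For $\lbb>0$ and $f\in L^1$, the equation $v+\lbb A_nv=f$ reads
\begin{equation}\label{fix}
v=\kappa f+(1-\kappa)T_nv,\qquad\kappa=\frac{h_n}{h_n+\lbb}.
\end{equation}
By Banach's theorem, it has a unique solution $v=J^n_\lbb f$. By \eqref{fix}, $J^n_\lbb$ is a contraction with $J^n_\lbb0=0$. It preserves order because the Picard iterates do.

\subsection{Convergence of the scheme}

\begin{proposition}\label{p2}
Assume {\rm(C1)--(C3)}. There are $\lbb_0>0$ and an $m$-accretive restriction $A$ of $A_0$ such that, along a subsequence,
\begin{equation}\label{res}
J^n_\lbb f\to J_\lbb f:=(I+\lbb A)^{-1}f\ \mbox{ in }L^1,\quad\mbox{for all }f\in L^1,\ 0<\lbb\le\lbb_0.
\end{equation}
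Moreover, $J_\lbb f\to f$ in $L^1$ as $\lbb\to0$, so that $D(A)$ is dense.
\end{proposition}

\pf Let $\lbb_0=1/(2C_0)$ in the nondegenerate case and $\lbb_0=1$ otherwise. Let $f\in C^\infty_0$, $\lbb\le\lbb_0$ and $v=J^n_\lbb f$. We claim that
\begin{equation}\label{comp}
\int_{|x|>2N}|v|dx\le\frac{C_f}N,\qquad|v(\cdot+y)-v|_p\le C_f\big(|y|+\tfrac1n\big),
\end{equation}
whenever $N\ge1$ and $f$ vanishes for $|x|>N$. Here $C_f$ is independent of $n$ and $\lbb$, while $p=1$ in the degenerate case and $p=2$ in the nondegenerate case.

We have $v_-\le v\le v_+$, where the functions $v_\pm=J^n_\lbb(\pm|f|)$ have constant sign. Testing their equations with $1-\chi(\cdot/N)$ and using \eqref{bound} gives the first estimate. In the degenerate case, the second holds because the contraction $J^n_\lbb$ commutes with translations. In the nondegenerate case, note that the first integral in \eqref{An} has the sign of $v(x)$ and the second is bounded in $x$. Hence $v+\lbb A_nv=f$ implies $v\in L^\infty$. By the same equation and \eqref{bound},
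$$\<A_nv,v\>+C_0|v|^2_2=\<A_nv,f\>-\frac1\lbb|v-f|^2_2+C_0|v|^2_2\le\<A_nv,f\>+2C_0|f|^2_2\le C_f,$$
and \eqref{coer} completes the proof of \eqref{comp}.

By the Kolmogorov-Riesz theorem, a bounded subset of $L^1$ is relatively compact if its tails are uniformly small and translations act on it equicontinuously. By \eqref{comp} and H\"older's inequality, this applies to $\{J^n_\lbb f\}_n$; the term $\frac1n$ is harmless, since finitely many $n$ may be discarded. A diagonal subsequence thus converges for rational $\lbb\le\lbb_0$ and for $f$ in a countable dense subset of $L^1$. We keep the index $n$ for it. The $J^n_\lbb$ are contractions, and the resolvent identity
\begin{equation}\label{id}
J^n_\lbb f=J^n_\mu\Big(\frac\mu\lbb f+\Big(1-\frac\mu\lbb\Big)J^n_\lbb f\Big)
\end{equation}
gives $|J^n_\lbb f-J^n_\mu f|_1\le2|1-\frac\mu\lbb|\,|f|_1$. So the limit $J_\lbb f$ exists for all $f\in L^1$ and $\lbb\le\lbb_0$, and $J_\lbb$ is a contraction.

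By \eqref{cons}, $J_\lbb f\in D(A_0)$ and $(I+\lbb A_0)J_\lbb f=f$. Since \eqref{id} passes to the limit, the range of $J_\lbb$ does not depend on $\lbb$. Let $A$ be the restriction of $A_0$ to this range. Then $J_\lbb=(I+\lbb A)^{-1}$ for $\lbb\le\lbb_0$. For $\lbb>\lbb_0$, the equation $v+\lbb Av=f$ means $v=J_{\lbb_0}(\frac{\lbb_0}\lbb f+(1-\frac{\lbb_0}\lbb)v)$. Like \eqref{fix}, it has a unique solution, depending contractively on $f$. Thus $A$ is $m$-accretive.

Finally, let $f\in C^\infty_0$. Letting $n\to\infty$ in \eqref{comp} shows that $\{J_\lbb f\}_{\lbb\le\lbb_0}$ is relatively compact in $L^1$. By \eqref{bound}, $J_\lbb f\to f$ in $\cald'(\rr^d)$ as $\lbb\to0$, hence also in $L^1$. By contractivity, this extends to all $f\in L^1$.\qed

\begin{theorem}\label{t1}
Assume {\rm(C1)--(C3)}, and let $A$ be as in Proposition {\rm\ref{p2}}. For every $u_0\in L^1$, equation \eqref{fpe} has a unique mild solution $u(t)=S(t)u_0$ for $A$, and $u$ satisfies \eqref{weak}. The maps $S(t)$ form a semigroup of contractions on $L^1$ which preserve order, nonnegativity and integrals. Moreover,
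\begin{equation}\label{conv}
u_n(t):=T_n^{[t/h_n]}u_0\to u(t)\quad\mbox{in $L^1$, locally uniformly in }t\ge0.
\end{equation}
\end{theorem}

\pf We compare the explicit and the implicit iteration. Write $T,J,h$ for $T_n,J^n_\lbb,h_n$. For $v\in L^1$ and $k,m\ge0$, we claim that
\begin{equation}\label{kob}
d_{k,m}:=|T^kv-J^mv|_1\le|A_nv|_1\sqrt{c_{k,m}},\quad c_{k,m}:=(kh-m\lbb)^2+kh^2+m\lbb^2.
\end{equation}
For $m=0$ or $k=0$, this follows from contractivity, since $|Tv-v|_1=h|A_nv|_1$ and $|Jv-v|_1=|Jv-J(v+\lbb A_nv)|_1\le\lbb|A_nv|_1$. For $k,m\ge1$, \eqref{fix} gives $J^mv=\kappa J^{m-1}v+(1-\kappa)TJ^mv$, and $\kappa\lbb=(1-\kappa)h$. Therefore,
$$d_{k,m}\le\kappa d_{k,m-1}+(1-\kappa)d_{k-1,m},\qquad c_{k,m}=\kappa c_{k,m-1}+(1-\kappa)c_{k-1,m}.$$
As the square root is concave, \eqref{kob} follows by induction on $k+m$.

Let $\lbb,\mu\le\lbb_0$, and apply \eqref{kob} to $v=J^n_\mu u_0$, for which $|A_nv|_1\le2|u_0|_1/\mu$. By contractivity and \eqref{res}, we obtain for every $t_0>0$
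$$\limsup_{n\to\infty}\,\sup_{t\le t_0}|u_n(t)-J_\lbb^{[t/\lbb]}u_0|_1\le2|J_\mu u_0-u_0|_1+\frac{2|u_0|_1}\mu\sqrt{\lbb^2+t_0\lbb}.$$
With $\mu=\lbb^{1/4}$, the right side tends to $0$ as $\lbb\to0$. Hence $(u_n)$ is uniformly Cauchy on $[0,t_0]$, and its limit $u$ is also the uniform limit of $J_\lbb^{[t/\lbb]}u_0$. The same choice of $v$, together with $|T^kv-T^lv|_1\le|k-l|h|A_nv|_1$, gives
$$|u(t)-u(s)|_1\le2|J_\mu u_0-u_0|_1+2|u_0|_1|t-s|/\mu$$
for every $\mu\le\lbb_0$, so $u$ is continuous. Thus $u$ is a mild solution for $A$. It is the only one, because \eqref{mild} forces $u^m_\lbb=J^m_\lbb u_0$. By \eqref{conv}, the maps $S(t)$ inherit the stated properties from the powers of $T_n$. Finally,
$$\<u_n(t),\vf\>=\<u_0,\vf\>-\int_0^{h_n[t/h_n]}\<A_nu_n(s),\vf\>ds,\qquad\vf\in C^\infty_0,$$
and \eqref{weak} follows from \eqref{bound} and \eqref{cons}.\qed

\begin{remark}\label{r1}\rm
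In \cite{BR}, mild solutions are defined with the maximal operator $A_0$. Since $A\subset A_0$, the function $S(t)u_0$ is a mild solution in exactly that sense, and so it is {\it the} mild solution of \cite{BR} whenever the latter is unique.

Uniqueness, however, has to refer to an $m$-accretive restriction of $A_0$, such as the one Barbu and R\"ockner use later in \cite[Section 3]{BR2}. For $A_0$ itself, it fails under (H1)$'$--(H3)$'$. Indeed, take $d=1$, $a=0$ and $b(r)=\sin\pi r$. Then $A_0\one_E=0$ for every set $E$ of finite measure, and uniqueness would give $S(t)\one_E=\one_E$. For $u_0=\frac12\one_{[0,1]}$, we would get $0\le S(t)(u_0\one_E)\le\min(\one_E,S(t)u_0)$, hence $\int_Eu_0\,dx\le\int_ES(t)u_0\,dx$ for all $E$, and so $S(t)u_0=u_0$. This contradicts \eqref{weak}, as $b(u_0)u_0=u_0$ is not constant.

In the nondegenerate case, we make no claim about uniqueness for $A_0$. The argument of \cite{BR} does not settle it either, since it compares only $H^1$-solutions of regularized resolvent equations and their limits.
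\end{remark}

\section{Weak solution of the McKean-Vlasov SDE}\label{s4}

We return to \eqref{sde}, with a Borel function $\sigma:\rr^d\times\rr\to\rr^{d\times d}$ and $a=\sigma\sigma^T$. (In \cite[Section 4]{BR} one reads $a=2\sigma\sigma^T$. The hypotheses are insensitive to this factor, and ours is the normalization for which \eqref{fpe} is the FPE of \eqref{sde}.)

\begin{theorem}\label{t2}
Let $a,b$ satisfy {\rm(C1)--(C3)}, let $u_0$ be a probability density, and let $u$ be the solution of \eqref{fpe} given by Theorem {\rm\ref{t1}}. Then DDSDE \eqref{sde} has a weak solution $X$ on $[0,\infty)$ such that
$$\call_{X(t)}(dx)=u(t,x)dx\quad\mbox{for all }t\ge0.$$
\end{theorem}

\pf Fix $n$ and finite nonnegative Borel versions of the probability densities $p_k=T_n^ku_0$. Let $Y^n_0$ have density $u_0$. Given $Y^n_k=x$ with $p_k(x)>0$, let the chain jump to $x+dy$ with probability
$$\frac{h_n\,q_n(x,p_k(x),y)}{p_k(x)}\,dy.$$
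By \eqref{cfl}, the total probability of a jump is at most $1$. With the remaining probability, and also when $p_k(x)=0$, the chain stays at $x$.

If $Y^n_k$ has density $p_k$, then by \eqref{An} the density of $Y^n_{k+1}$ is $p_k-h_nA_np_k=p_{k+1}$. Hence $X_n(t)=Y^n_{[t/h_n]}$ has the density $u_n(t)$ from \eqref{conv}. By Lemma \ref{l1}, part (i) of Hypothesis \ref{h1} holds with
$$\alpha_n=\frac{a^*_n(x,u_n)}{u_n},\qquad\beta_n=\frac{b^*_n(x,u_n)}{u_n}\qquad(0/0:=0).$$
Part (ii) follows from \eqref{conv} and \eqref{nem}. Now apply Proposition \ref{p1}.\qed

\begin{remark}\label{r2}\rm
The contribution of this note is the rate \eqref{Q}, which accommodates a full matrix $a(x,u)$, and its use for both equations at once. The other ingredients are known.
\begin{itemize}
\item[(i)] Monotone conservative schemes are classical for conservation laws \cite{CM}, and their contractivity is the lemma of Crandall and Tartar \cite{CT}. The closest analytic works we know are \cite{BGN}, on relaxation approximations of degenerate parabolic equations, and \cite{dTEJ}, where monotone nonlocal schemes are used for equations of porous medium type.
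\item[(ii)] Moving each height $s$ separately is the idea of Brenier's transport-collapse method \cite{Br}. It also underlies the kinetic theory of Chen and Perthame \cite{CP} for anisotropic equations with $x$-independent coefficients. Symmetric chains for operators in divergence form are studied in \cite{SZ}, and compactness from nonlocal energies like $\cale$ in \cite{BBM}.
\item[(iii)] The step from \eqref{res} to \eqref{conv} is a case of the theorems of Crandall and Liggett \cite{CL} and of Brezis and Pazy \cite{BP}. The induction for \eqref{kob} follows the method of Kobayashi \cite{Ko}.
\item[(iv)] Proposition \ref{p1} is a diffusion approximation in the style of \cite[Chapter 11]{SV}. The replacement of $g$ by a continuous function is borrowed from the proofs in \cite{Fi}, \cite{Tr}. For additive noise, density dependent SDEs were solved through an Euler scheme and heat kernel estimates by Hao, R\"ockner and Zhang \cite{HRZ}.
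\end{itemize}
\end{remark}

\begin{remark}\label{r3}\rm
The existence of a probabilistic representation does not depend on our choice of $A$. As $a$ and $b$ are bounded, any other solution of \eqref{weak} in $C([0,\infty);L^1)$ consisting of probability densities is also the family of marginal densities of a weak solution to \eqref{sde}, by the superposition principle \cite[Theorem 2.5]{Tr} (see \cite[Section 2]{BR}). This fact was not used above.
\end{remark}

\end{document}
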